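# A Direct Proof That Dynamically Stable Matchings Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short, self-contained proof of Doval's theorem that every finite-horizon two-sided market with stochastic arrivals and irreversible one-to-one matching has a dynamically stable matching. Earlier proofs compute each agent's worst conjecture, build an auxiliary static market from these conjectures, and apply the Gale–Shapley theorem to it. I replace the three steps with a single maximization, adapted from Sotomayor's argument for static markets. The proof uses no outside result, and the Gale–Shapley theorem is its one-period case.

## 1 Introduction

I give a direct proof of the main theorem of Doval (2022): dynamically stable matchings exist in every economy with a finite horizon. In her model, agents on two sides arrive over time and leave once they match. A matching is dynamically stable if no two agents who are present together would rather match with each other, and no agent is sure to gain by waiting. An agent evaluates waiting through *conjectures*, which specify who else matches today and which dynamically stable matching follows.

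The obstacle to existence is that the payoff from waiting depends on who else matches today. Doval removes this dependence before she constructs a matching. She finds each agent's worst conjecture, deletes the partners who are worse than that conjecture, and runs deferred acceptance in the resulting static market. The full argument thus has two layers: the theorem of Gale and Shapley (1962), and a reduction to it.

I show that one layer suffices. Call a pairing of today's agents *simple* if every matched agent has an acceptable partner, and no matched agent on side $A$ can find a better partner who would take them. The pairing that matches nobody is simple. Choose a simple pairing that maximizes the total utility side $B$ obtains from today's matches, and follow it with a dynamically stable continuation. The resulting matching is dynamically stable (Theorem 1), because a blocking pair would produce a simple pairing with a larger total.

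**Related literature.** The paper draws on two strands of literature. The first studies conjectures in matching with externalities. The model, the solution concept, and the theorem are due to Doval (2022), who adapts the worst-conjecture reduction of Sasaki and Toda (1996). Doval and Schenone (2024), building on Hafalir (2008), identify a condition on conjectures, *consistency*, under which that method succeeds, and apply it to further solution concepts. Every earlier proof of the theorem that I know follows this route. I keep two ideas from these papers. One is Doval's observation that a matching can be its own conjecture for the agents it leaves waiting. The other is the recursive form of the definition, which Doval and Schenone state explicitly.

The second strand proves static existence without an algorithm. Sotomayor (1996) introduces simple matchings and shows that one which is maximal for one side of the market is stable; see Danilov (2025) for a recent account. The term "simple" and the improvement step below are hers. My contribution is a definition of simplicity and an objective under which her argument survives the externality. Example 1 shows that it does not survive a literal transcription.

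**Organization.** Sections 2 and 3 recall the model and the solution concept. Section 4 states the theorem and compares the proof with its predecessors, and Section 5 lists two questions. The complete proof is in Appendix A.

## 2 Model

The two sides are disjoint countable sets $\mathcal A$ and $\mathcal B$, with typical members $a$ and $b$. Agent $k$ has a discount factor $\delta_k\in[0,1]$, with $0^0=1$, and a bounded utility function $u_k$ over partners on the other side. Staying single yields $u_k(k)=0$. Indifferences are allowed. Doval writes $u(a,b)$ for $u_a(b)$ and $v(a,b)$ for $u_b(a)$. Her general model, in which individuals may share a characteristic, is covered by letting an agent be an index together with a characteristic.

A *realization* $E^t=(A_1,B_1,\dots,A_t,B_t)$ lists the arrivals in the first $t$ periods. The sets $A_s\subseteq\mathcal A$ and $B_s\subseteq\mathcal B$ are finite and pairwise disjoint. An *economy* $G$ of length $T$ is a probability distribution over realizations of length $T$. As in Doval's proof, I work with realizations of positive probability. If conditional distributions are also specified after null realizations, the proof covers those realizations without change.

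A *pairing* of a finite set of agents is a map $\mu$ from that set to itself such that $\mu(\mu(k))=k$ and $\mu(k)$ is either $k$ or an agent on the other side. Agent $k$ is *matched* if $\mu(k)\ne k$.

**Definition 1.** A *matching* $m$ assigns to each realization $E^t$, $1\le t\le T$, a pairing $m(E^t)$ of the agents who have arrived by $t$. Every pair in $m(E^t)$ persists at all extensions of $E^t$. The matching is *individually rational* if it never gives an agent a partner of negative utility.

An agent is *available* at $E^t$ if they have arrived by $t$ and were not matched before $t$. The pairing *formed* at $E^t$ is the restriction of $m(E^t)$ to the available agents. The payoff of an available agent $k$ is
$$
U(k,m,E^t)=\mathbb E\left[\delta_k^{\,\tau-t}\,u_k(\ell)\;\middle|\;E^t\right],
$$
where $\tau$ is the date at which $k$ matches and $\ell$ is the partner. The integrand is $0$ if $k$ never matches.

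The *continuation economy* that $m$ leaves after $E^t$ has length $T-t$. Its arrivals are drawn from $G(\cdot\mid E^t)$, with the agents left unmatched at $E^t$ added to those of its first period. The pairs that $m$ forms after $E^t$ define a matching for this economy, the *continuation* of $m$.

**Example 1.** There are two periods, and all discount factors equal $1/2$. Agents $a_1,b_1,b_2$ arrive in period 1, and $a_2,b_3$ arrive in period 2. Each entry below is $(u_a(b),u_b(a))$.

| | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|
| $a_1$ | $(3,1)$ | $(4,1)$ | $(5,2)$ |
| $a_2$ | $(-1,-1)$ | $(1,4)$ | $(2,1)$ |

There are three first-period pairings. Each leaves a second-period market with a unique stable matching, which determines the payoffs in period 1:

| Period 1 | Period 2 | Payoffs of $(a_1,b_1,b_2)$ |
|---|---|---|
| $\mu_0$: nobody matches | $a_1b_3,\ a_2b_2$ | $(5/2,\,0,\,2)$ |
| $\mu_1$: $a_1b_1$ | $a_2b_3$ | $(3,\,1,\,0)$ |
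| $\mu_2$: $a_1b_2$ | $a_2b_3$ | $(4,\,0,\,1)$ |

Agent $b_2$ waits under both $\mu_0$ and $\mu_1$, but receives $2$ in one case and $0$ in the other. This is the externality.

## 3 Dynamic Stability

This section restates Doval's definition. It restricts the pairs an agent may expect to form today through the following property, which she calls stability amongst those who match.

**Definition 2.** A pairing $\mu$ is *internally stable* if $u_k(\mu(k))\ge0$ for all $k$, and no two matched agents $a,b$ satisfy both $u_a(b)>u_a(\mu(a))$ and $u_b(a)>u_b(\mu(b))$.

Dynamic stability is defined by recursion on the length of the economy. An economy of length $0$ has only the empty matching, which counts as dynamically stable. For $T\ge 1$, fix a matching $m$ and an agent $k$ available at $E^t$. A *conjecture* for $k$ at $E^t$ is a matching $\overline m$ that agrees with $m$ except possibly at $E^t$ and its extensions, and such that:

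1. $\overline m$ leaves $k$ unmatched at $E^t$;
2. the continuation of $\overline m$ after $E^t$ is dynamically stable in the economy that $\overline m$ leaves;
3. the pairing that $\overline m$ forms at $E^t$ is internally stable.

**Definition 3** (Doval, 2022). A matching $m$ is *dynamically stable* if two conditions hold at every realization $E^t$:

- **(DS1)** Every available agent $k$ has a conjecture $\overline m$ with $U(k,m,E^t)\ge U(k,\overline m,E^t)$.
- **(DS2)** No available agents $a,b$ *block* $m$, that is, satisfy both $u_a(b)>U(a,m,E^t)$ and $u_b(a)>U(b,m,E^t)$.

Write $\mathcal D_T(G)$ for the set of these matchings.

**Remark 1.** The conditions at $E^t$ involve only the agents available there, the conditional distribution of later arrivals, and the pairs formed at $E^t$ and its extensions. For $t\ge2$, these data are the same in $G$ as in the continuation economy after $E^1$. Hence $m$ is dynamically stable if and only if, for each $E^1$, it satisfies (DS1) and (DS2) at $E^1$ and its continuation after $E^1$ is dynamically stable. For the same reason, matchings and conjectures can be specified separately for each $E^1$.

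**Example 1 (continued).** The pair $(a_1,b_1)$ blocks $\mu_0$, and $(a_1,b_2)$ blocks $\mu_1$. No pair blocks $\mu_2$. Under $\mu_2$, condition (DS1) holds in period 1 with conjecture $\mu_0$ for $a_1$, conjecture $\mu_1$ for $b_2$, and $\mu_2$ itself for $b_1$. Thus $\mu_2$, followed by its continuation, is the unique dynamically stable matching.

## 4 Existence

**Theorem 1** (Doval, 2022). *For every $T\in\mathbb N$ and every economy $G$ of length $T$, the set $\mathcal D_T(G)$ is non-empty. Indeed, it contains an individually rational matching.*

The proof, in Appendix A, uses induction on $T$ to attach one dynamically stable continuation to each first-period pairing. A partner is *acceptable* to $k$ if that partner is at least as good as one of the resulting conjectures for $k$. Agent $b$ is *open* to $a$ if $b$ finds $a$ acceptable and strictly prefers $a$ to their current assignment, where being unmatched counts as $0$. A pairing is simple if all partners are acceptable and no matched $a$ prefers someone who is open to $a$.

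At a simple pairing, the side-$A$ member of any blocking pair must be unmatched. Give that agent their favorite among those open to them. One agent on side $B$ obtains a better assignment, and no other assignment on that side changes. Nobody becomes open to anyone new, so the pairing is still simple. A simple pairing that maximizes
$$
W(\mu)=\sum_{b}u_b(\mu(b))
$$
therefore has no blocking pair. The improvement may change the payoffs of waiting agents in any direction. This is harmless, because $W$ ignores those payoffs and acceptability does not depend on the current pairing.

**Example 1 (continued).** A literal transcription of Sotomayor's argument would call a pairing simple when every blocking pair has an unmatched side-$A$ member, and would maximize side $B$'s payoffs. It would admit $\mu_0$ and $\mu_2$ and select $\mu_0$, which is blocked. Satisfying that block leads to $\mu_1$, where a matched agent blocks. Under the definitions above, $b_2$ is already open to $a_1$ at $\mu_0$, on account of the conjecture $\mu_1$. The improvement step goes directly to $\mu_2$ and raises $W$ from $0$ to $1$.

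**Discussion.** The proof omits the following parts of Doval's argument:

- the proof that each set of conjectures is non-empty and finite, and the choice of its worst element;
- the auxiliary static market with truncated preference lists;
- tie-breaking, deferred acceptance, and the Gale–Shapley theorem;
- the separate cases $T=1$ and $T=2$, and the backward induction over dates nested inside the induction on $T$.

The last saving comes from the recursive formulation and is equally available to the earlier method. The main gain is that the reduction and the static existence theorem become one argument. Acceptability is still a threshold rule, as (DS1) requires, but no market has to be built from the thresholds and then solved.

Any proof of Theorem 1 must prove or cite the Gale–Shapley theorem, since that is the case $T=1$. In that case, "acceptable" means "of non-negative utility," and Appendix A is essentially Sotomayor's proof. Once continuations are fixed, longer horizons require only one further observation, Step 1: a simple pairing is a conjecture for everyone it leaves waiting.

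## 5 Further directions

Sotomayor's argument has been extended to static markets in which agents take several partners (see Danilov, 2025). It would be useful to know whether the proof below extends in the same way. A second question is whether a similar maximization yields the refinement of dynamic stability in Doval and Schenone (2024), in which conjectures must also respect other agents' values of waiting.

## A Proof of Theorem 1

I use induction on $T$, the case $T=0$ being trivial. Let $T\ge1$. By Remark 1, it suffices to treat one first-period realization $E^1=(A,B)$.

For each pairing $\mu$ of $A\cup B$, use the inductive hypothesis to fix an individually rational, dynamically stable matching for the continuation economy that $\mu$ leaves. Let $m_\mu$ be $\mu$ followed by this continuation, and put $\pi_k(\mu)=U(k,m_\mu,E^1)$. Since the continuation is individually rational, waiting agents have non-negative payoffs. Thus
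$$
\pi_k(\mu)\ge u_k(\mu(k)),\quad\text{with equality if } k \text{ is matched under }\mu. \tag{1}
$$

Call an agent $\ell$ on the other side *acceptable* to $k$ if $u_k(\ell)\ge\pi_k(\nu)$ for some internally stable pairing $\nu$ with $\nu(k)=k$. In that case $m_\nu$ is a conjecture for $k$, and $u_k(\ell)\ge0$ by (1). The set of agents *open* to $a\in A$ at $\mu$ is
$$
O_a(\mu)=\{b\in B:\ a\text{ is acceptable to }b\ \text{ and }\ u_b(a)>u_b(\mu(b))\}.
$$
Call $\mu$ *simple* if:

- **(S1)** $\mu(k)$ is acceptable to $k$ for every matched agent $k$;
- **(S2)** $u_a(\mu(a))\ge u_a(b)$ for every matched $a\in A$ and every $b\in O_a(\mu)$.

**Step 1.** *A simple pairing $\mu$ is internally stable, and*
$$
u_k(\ell)>\pi_k(\mu)\quad\Longrightarrow\quad \ell\text{ is acceptable to }k. \tag{2}
$$

For matched $k$, (2) holds because $\ell$ is better than the acceptable partner $\mu(k)$. So if two matched agents $a,b$ strictly preferred each other to their partners, then $b\in O_a(\mu)$, contrary to (S2). Since acceptable partners yield non-negative utility, $\mu$ is internally stable. For unmatched $k$, (2) now follows by taking $\nu=\mu$.

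**Step 2.** There are finitely many pairings, and the one that matches nobody is simple. Choose a simple $\mu$ that maximizes $W(\mu)=\sum_{b\in B}u_b(\mu(b))$. *Then $m_\mu$ satisfies (DS1) and (DS2) at $E^1$.*

Condition (DS1) holds for matched agents by (S1). It holds for unmatched agents because, by Step 1, $m_\mu$ is itself a conjecture for them.

Suppose (DS2) fails, so that $u_a(b)>\pi_a(\mu)$ and $u_b(a)>\pi_b(\mu)$ for some $a\in A$ and $b\in B$. By (1) and (2), $b\in O_a(\mu)$. By (1) and (S2), $a$ is therefore unmatched. Let $b^*$ maximize $u_a$ over $O_a(\mu)$. Then $u_a(b^*)\ge u_a(b)>\pi_a(\mu)$, so $b^*$ is acceptable to $a$ by (2).

Obtain $\mu'$ from $\mu$ by matching $a$ with $b^*$ and leaving the former partner of $b^*$, if any, unmatched. On side $B$ only the assignment of $b^*$ changes, and its utility strictly increases because $b^*\in O_a(\mu)$. Hence
$$
W(\mu')>W(\mu)\qquad\text{and}\qquad O_{a'}(\mu')\subseteq O_{a'}(\mu)\quad\text{for all }a'\in A.
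$$
The only new pair is mutually acceptable, so $\mu'$ satisfies (S1). Given the inclusion, $\mu'$ satisfies (S2) for $a$ by the choice of $b^*$, and for every other matched $a'$ because $\mu'(a')=\mu(a')$. Thus $\mu'$ is simple, contradicting the choice of $\mu$. This proves (DS2).

The continuation of $m_\mu$ is dynamically stable by construction, so $m_\mu$ is dynamically stable by Remark 1. It is individually rational because its continuation is individually rational and $\mu$ is internally stable. This completes the induction. $\blacksquare$
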